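\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mR}{\mathbb R}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mS}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\HI}{\mathrm{HI}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title{Realizing Morse-Conley-Floer Homology by Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
The Morse-Conley-Floer homology of an isolated invariant set vanishes if the set can be continued to the empty set. The converse fails in every dimension $m\ge3$, even when the forward and backward Conley indices are both contractible. We identify the missing obstruction, which is non-abelian, and prove that together with twisted homology and Whitehead torsion it is complete for $m\ne4$ (on orientable manifolds if $m=3$). For $m=4$ we show that these obstructions are not complete. For $m\ge5$ we also determine which chain complexes in degrees $2,\dots,m-2$ are realized by gradient flows in a continuation class, and we deduce the sharp form of the Morse-Conley relations.

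\medskip
\noindent{\em AMS Subject Class:} 37B30, 57R65, 57R80

\noindent{\em Keywords:} Conley index, continuation, Morse homology, isolating blocks

\section{Introduction}

This paper asks how much dynamics is forced by the Morse-Conley-Floer homology of an isolated invariant set, and what else must vanish before the set can be deformed away. We begin with the results whose converses we prove.

\subsection{Morse-Conley-Floer homology}
Let $M$ be a connected smooth $m$-manifold without boundary, let $\pi=\pi_1(M)$, and let $\phi$ be a smooth flow on $M$ with vector field $X$. A compact set $N$ is an \emph{isolating neighborhood} if its maximal invariant set $S=\Inv(N,\phi)$ lies in $\Int N$. Then $S$ is an \emph{isolated invariant set}. If $N$ is isolating for a smooth family $\phi_\lambda$, $\lambda\in[0,1]$, then $\Inv(N,\phi_0)$ and $\Inv(N,\phi_1)$ are \emph{related by continuation}. The same term is used for the equivalence relation which this generates.

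We call $S$ \emph{removable} if it is related by continuation to the empty set. A \emph{Morse model} of $S$ is an isolated invariant set of a gradient flow, Morse-Smale on an isolating neighborhood, which is related to $S$ by continuation.

Rot and Vandervorst \cite{RV} define $\HI_*(S,\phi)$ as the Morse homology of a perturbed Lyapunov function, and establish the following properties.
\begin{itemize}
\item[(i)] $\HI_*(S,\phi)\cong H_*(B,B_-;\mZ)$, where $B$ is an isolating block with exit set $B_-$ and entrance set $B_+$. This is the reduced homology of the Conley index $h(S)=B/B_-$. We write $h^*(S)=B/B_+$ for the backward index.
\item[(ii)] $\HI_*$ is invariant under continuation, so it vanishes for removable sets.
\item[(iii)] The Morse-Conley relations hold. For a Morse model with $c_k$ critical points of index $k$ they read
\begin{equation}\label{eq:MC}
\textstyle\sum_k c_kt^k=P_t(S,\phi)+(1+t)\sum_{k=0}^{m-1}q_kt^k,\qquad q_k\ge0,
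\end{equation}
where $P_t$ is the Poincar\'e polynomial of $\HI_*$.
\end{itemize}

\subsection{Converse results}
Two refinements are needed to reverse (ii) and (iii), cf.~Section~\ref{sec:inv}. The first is of a classical kind. Counting orbits in the universal cover gives a simple homotopy type $\cC(S,\phi)$ of based $\mZ\pi$-complexes. Its homology is denoted by $\HI_*(S,\phi;\mZ\pi)$, and when this vanishes there is a torsion $\tau(S,\phi)\in\Wh(\pi)$.

The second uses groups with a unique factorization $G=U_-KU_+$. We consider $G$-coverings of a block which reduce to $U_\pm K$ over $B_\pm$, compatibly with a $K$-covering of the exterior. We call $S$ \emph{unramified} if such reductions always extend over the block, see Definition~\ref{def:system}. This is a condition on fundamental groups which can be tested on any one block. For example, it holds if $B$ and $B_\pm$ are connected and both maps $\pi_1(B_\pm)\to\pi_1(B)$ are onto.

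\begin{theorem}\label{thm:A}
Let $m\ne4$, and let $M$ be orientable if $m=3$. An isolated invariant set $S$ is removable if and only if
\[
\text{\rm(a) }\HI_*(S,\phi;\mZ\pi)=0,\qquad \text{\rm(b) }\tau(S,\phi)=0,\qquad \text{\rm(c) $S$ is unramified}.
\]
These conditions are necessary on every manifold.
\end{theorem}

For simply connected $M$, (a) and (b) just say that $\HI_*(S,\phi)=0$. For $m\ge5$ the theorem is the case $D_*=0$ of the following.

\begin{theorem}\label{thm:B}
Let $m\ge5$, and let $D_*$ be a finite based free $\mZ\pi$-complex concentrated in degrees $2,\dots,m-2$. Then $D_*$ is the complex of a Morse model of $S$ if and only if $S$ is unramified and $D_*$ represents $\cC(S,\phi)$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $M$ be simply connected, $m\ge5$, and let $S$ be unramified with $\HI_0=\HI_m=0$. Let $r_k$ be the minimal number of generators of the torsion subgroup of $\HI_k(S,\phi)$. Then $S$ has a Morse model with $c_k$ critical points of index $k$ if and only if \eqref{eq:MC} holds with $q_k\ge r_k$ for all $k$. In particular, if $\HI_*(S,\phi)\cong\mZ$, then $S$ continues to a hyperbolic equilibrium.
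\end{corollary}

Neither (c) nor the restriction $m\neq4$ can be dropped.

\begin{theorem}\label{thm:C}
{\rm(i)} Every manifold of dimension $m\ge3$ has infinitely many continuation classes of isolated invariant sets which lie in a ball and for which $h(S)$ and $h^*(S)$ are both contractible.

{\rm(ii)} There is a closed simply connected $4$-manifold with an isolated invariant set which satisfies {\rm(a)--(c)} and is not removable.
\end{theorem}

In the following situations the classical indices do suffice.

\begin{corollary}\label{cor:stable}
Let $M$ be simply connected.
\begin{itemize}
\item[(i)] For the product of $\phi$ with a linear saddle, $S\times\{0\}\subset M\times\mR^2$ is removable if and only if $\HI_*(S,\phi)=0$.
\item[(ii)] Let $m\ge4$. For the product of $\phi$ with $y'=-y$, the set $S\times\{0\}\subset M\times\mR$ is removable if and only if $h(S)$ is contractible.
\item[(iii)] Let $m\ne4$. If $S$ is a single equilibrium, then it is removable if and only if $\HI_*(S,\phi)=0$.
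\end{itemize}
\end{corollary}

\subsection{Earlier work and scope}
Conley \cite[p.~83]{Co} asked to what extent the index determines the continuation class. The closest earlier work is by Reineck, who proved that Morse models exist \cite{Re1} and obtained models with the minimal number of critical points under dimension and simple connectivity assumptions \cite{Re2}. The idea of applying Smale's handle theory \cite{Sm2} to continuation is his. Here no assumption is made on a block. We change the block inside $M$, and condition (c) says when its fundamental groups can be corrected in this way. Recent progress on Conley's question concerns asymptotically stable equilibria, cf.~\cite{Jo,Kv}.

Twisted coefficients and torsion are standard in Morse theory \cite{Mi}, and are related to the Conley index over a base \cite{MRS}. For the realization of complexes on a fixed cobordism see \cite{Sh}. Our operations on blocks are analogues of product decompositions of sutured manifolds \cite{Ga}. Counting the coverings above for finite $G$ and $K=1$ is reminiscent of Kuperberg invariants, cf.~\cite{LN}. We have not found condition (c) in the literature.

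We do not decide whether (a)--(c) suffice on non-orientable $3$-manifolds or on the particular manifold $\mR^4$. Nor do we classify the continuation classes with an arbitrary index.

\section{Isolating blocks and continuation}

In this section continuation is translated into operations on submanifolds. We write $I=[0,1]$.

\subsection{Blocks}
\begin{definition}
A \emph{block} is a compact $m$-dimensional submanifold with corners $B\subset M$, possibly empty, with $\partial B=B_-\cup B_0\cup B_+$. Here $B_\pm$ are disjoint, and $B_0$ is identified with $\Sigma\times I$, where $\Sigma\times\{0\}=\partial B_-$ and $\Sigma\times\{1\}=\partial B_+$. We put $\partial_\pm B=B_\pm\cup B_0$, and call $E=\overline{M\setminus B}$ the \emph{exterior}. A vector field is \emph{adapted} to $B$ if it enters transversally through $B_+$, exits transversally through $B_-$, and on $B_0$ points strictly downward along the \emph{vertical} segments $\{s\}\times I$. Then $B$ is an isolating neighborhood, and is called a block \emph{for} $\Inv(B,\phi)$.
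\end{definition}

Every neighborhood of $S$ contains a block for $S$: take an isolating block with corners \cite{WY} and delete the short orbit segments near the corner.

A block $B'$ is an \emph{extension} of $B$ if $B'=B\cup(F\times I)$, where $F$ is a compact $(m-1)$-manifold, $F\times I$ is attached along $\Sigma_0\times I$ for a common union of components $\Sigma_0$ of $\Sigma$ and $\partial F$, and $F\times\{0\}$, $F\times\{1\}$ are added to $B_-$, $B_+$. Blocks are \emph{equivalent} if they are connected by ambient isotopies, extensions and inverses of extensions.

\begin{proposition}\label{prop:equiv}
Two isolated invariant sets are related by continuation if and only if their blocks are equivalent.
\end{proposition}

\begin{proof}
First let $B^1,B^2$ be blocks for the same pair $(S,\phi)$. Let $\theta_\pm:B^1\to[0,\infty]$ be the time needed to reach $B^1_\pm$. For a large regular value $L$ of $\theta_-+\theta_+$ the set
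\[
B=\{\theta_-\ge L/3,\ \ \theta_+\ge L/3,\ \ \theta_-+\theta_+\ge L\}
\]
is a block for $S$, and it shrinks to $S$ as $L\to\infty$. An orbit segment in $B^1$ with ends in $B$ lies in $B$. For large $L$ the same holds for segments in $B^2$. Indeed, otherwise there are segments in $B^2$ which leave $B^1$ and whose ends tend to $S$, and they accumulate on a full orbit in $B^2\setminus S$.

Thus an orbit which leaves $B$, in either time direction, cannot return to $B$ within $B^i$. It therefore cannot tend to $S$ within $B^i$, and leaves $B^i$. The orbit segments of $B^i$ which meet $B$ form a block obtained by adding collars to $B_\pm$, which is isotopic to $B$. The remaining segments cross $B^i$ in bounded time and form a product. Hence $B^1$ and $B^2$ are equivalent to $B$.

Next let $N$ isolate $S_\lambda$ for the fields $X_\lambda$, and let $B\subset N$ be a block for $S_{\lambda_0}$. Choose a cut-off function $\zeta$, supported in $\Int B$ and equal to $1$ on an open set $N'\supset S_{\lambda_0}$. The field $Y_\lambda=X_{\lambda_0}+\zeta(X_\lambda-X_{\lambda_0})$ is adapted to $B$. For $\lambda$ near $\lambda_0$ both $\Inv(B,Y_\lambda)$ and $S_\lambda$ lie in $N'$, where $Y_\lambda=X_\lambda$. So these sets coincide and share a block. The equivalence class of a block for $S_\lambda$ is therefore locally constant.

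Conversely, a complete field adapted to $B$ can be slowed down, through complete fields, to one with compact support, and convex combinations of adapted fields are adapted. So $B$ determines a continuation class. An isotopy gives a continuation by conjugating the flow. For an extension, use a field which is adapted to $B$ and vertical on $F\times I$.
\end{proof}

\subsection{Product handles}
Let $m\ge5$. The following operations, accompanied by a collar of $B_0$ and rounding of corners, are an extension and an inverse extension.

\emph{Attaching.} Let $D^k$, $k=1,2$, be a properly embedded disc in $E$ with boundary in $\Sigma\times\{\frac12\}$. Since $\pi_{k-1}(\mS^{m-k-1})=0$, the vertical direction extends to a nowhere vanishing normal field on $D^k$. The disc thus has a neighborhood $D^k\times D^{m-k-1}\times I$ which meets $B$ in vertical segments, and we add it to $B$. Up to homotopy this attaches a $k$-cell to each of $B,B_-,B_+$. By general position $\pi_1(E)$ is unchanged.

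\emph{Drilling.} Let $D^k\times I$, $k=0,1$, be properly embedded in $B$, with its ends in $B_-$ and $B_+$ and with $\partial D^k\times I$ vertical in $B_0$. We remove a tubular neighborhood. This attaches a $(k+1)$-cell to $E$. The fundamental groups of $B$ and $B_\pm$ are unchanged, since the codimension is at least $3$.

A block is called \emph{connected} if $B$, $B_\pm$ and $\Sigma$ are non-empty and connected. Then $\partial B$ is connected, and hence so is $E$.

\begin{lemma}\label{lem:conn}
Let $m\ge5$. If every component of $B$ meets both $B_-$ and $B_+$, then $B$ is equivalent to a connected block.
\end{lemma}

\begin{proof}
After an extension $B$ is non-empty. In each component drill an arc from every component of $B_-$ to every component of $B_+$. Now all components of $B_\pm$ meet $B_0$, and all components of $B$ have connected boundary. Therefore $E$ is connected. Attach along arcs in $E$ which join the components of $\Sigma$.
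\end{proof}

By duality, the hypothesis says that $H_k(B,B_-;\mZ_2)=0$ for $k=0,m$. For orientable $M$ one may use integer coefficients instead.

\section{Continuation invariants}\label{sec:inv}

By Proposition~\ref{prop:equiv}, isotopy invariants of blocks which are preserved by extensions are continuation invariants.

\subsection{The twisted complex}
Let $\cC(S,\phi)$ be the simple homotopy type of the simplicial complex $C_*(\widetilde B,\widetilde B_-)$ over $\mZ\pi$, where tildes denote preimages in the universal cover of $M$. An extension $B'$ collapses to $B\cup B'_-$, so this is a continuation invariant. Its homology and torsion are $\HI_*(S,\phi;\mZ\pi)$ and $\tau(S,\phi)$. The homology of $\cC(S,\phi)\otimes_{\mZ\pi}\mZ$ is $\HI_*(S,\phi)$, by Property (i).

The \emph{complex of a Morse model} has an oriented lift of each critical point as a basis, and its boundary operator counts lifts of the connecting orbits in the model. It is the complex of a handle decomposition of a block relative to its exit set \cite{Sm1}, and thus represents $\cC(S,\phi)$, cf.~\cite[\S9]{Mi}. Conversely, a handle decomposition, ordered by index, of any block in the equivalence class comes from an adapted Morse-Smale gradient field. This gives a Morse model with the same complex.

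\subsection{Triangular systems}
A \emph{triangular group} is a discrete group $G$ with subgroups $U_-,K,U_+$, such that $K$ normalizes $U_\pm$ and multiplication $U_-\times K\times U_+\to G$ is bijective. Put $H_\pm=U_\pm K$, with projections $H_\pm\to K$. Then $G=H_-H_+$ and $H_-\cap H_+=K$. Consequently, an $H_-$-reduction and an $H_+$-reduction of a principal $G$-covering always intersect in a $K$-reduction.

\begin{definition}\label{def:system}
A \emph{$G$-system} on a block $B$ consists of
\begin{enumerate}
\item[(i)] a principal $G$-covering $\cP\to B$ and a principal $K$-covering $\cQ\to E$;
\item[(ii)] $H_\pm$-reductions $\cP_\pm\subset\cP$ over $\partial_\pm B$;
\item[(iii)] maps $q_\pm:\cP_\pm\to\cQ$ over $\partial_\pm B$, equivariant for $H_\pm\to K$, which agree on $\cP_-\cap\cP_+$ over $B_0$.
\end{enumerate}
The system is \emph{trivial} if $\cP_-$ and $\cP_+$ both extend to reductions over $B$. The set $S$ is \emph{unramified} if, for all triangular groups $G$, all $G$-systems on a block for $S$ are trivial.
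\end{definition}

\begin{proposition}\label{prop:inv}
An equivalence of blocks induces a bijection between the isomorphism classes of $G$-systems. It preserves the extendability of $\cP_-$, and that of $\cP_+$. In particular, being unramified is invariant under continuation.
\end{proposition}

\begin{proof}
Let $B'=B\cup(F\times I)$, so that $E=E'\cup(F\times I)$, and take a system on $B'$. The product $F\times I$ deformation retracts to its intersection with $\partial_\pm B'$, so $\cP_\pm$ extend uniquely over $F\times I$. Restriction now gives $\cP$ and $\cP_\pm$ on $B$. The intersection $\mathcal R=\cP_-\cap\cP_+$ is a $K$-covering of $F\times I$, which $q_\pm$ identify with $\cQ$ over $E'\cap(F\times I)$. Gluing gives a $K$-covering of $E$. Over $\Sigma_0\times I$ we define $q_\pm$ as the projections $\cP_\pm=\mathcal RU_\pm\to\mathcal R$. This is a system on $B$.

Conversely, given a system on $B$, extend $\cP$ and $\cP_\pm$ over $F\times I$ by $\cQ\times_KG$ and $\cQ\times_KH_\pm$, glued by the isomorphism $\cP_-\cap\cP_+\cong\cQ$ over $\Sigma_0\times I$. Extend $q_\pm$ by the projections. The two constructions are mutually inverse up to isomorphism. Since $\cP_\pm$ extend uniquely over the product, they extend over $B'$ exactly when they extend over $B$.
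\end{proof}

The empty block satisfies (a)--(c), so these conditions are necessary in Theorem~\ref{thm:A}. The next lemma completes the proof of necessity in Theorem~\ref{thm:B}.

\begin{lemma}\label{lem:index}
If $S$ has a Morse model with all indices at least $2$, then $\cP_-$ extends in every system. If it has one with all indices at most $m-2$, then $\cP_+$ extends in every system.
\end{lemma}

\begin{proof}
A reduction $\cP_\pm$ is a section of the covering $\cP/H_\pm$. A block for the model is obtained from $\partial_\pm B$ by attaching cells of dimension at least $2$, and sections of coverings extend over such cells.
\end{proof}

\section{Fundamental groups of blocks}

In this section $m\ge5$ and blocks are connected. We show that for unramified sets the fundamental groups of $B$ and $B_\pm$ can be made to agree.

\subsection{Four moves}
A vertical segment in $B_0$ serves as base point. The \emph{diagram} of $B$ consists of $\Gamma=\pi_1(B)$, $\Gamma_\pm=\pi_1(\partial_\pm B)$, $\Lambda=\pi_1(E)$ and the maps
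\[
i_\pm:\Gamma_\pm\to\Gamma,\qquad j_\pm:\Gamma_\pm\to\Lambda.
\]
Take holonomies at a point of $\cP_-\cap\cP_+$. Since $B_0$ is connected, $G$-systems correspond to pairs of homomorphisms $\rho:\Gamma\to G$, $\kappa:\Lambda\to K$ with
\begin{equation}\label{eq:hol}
\rho(i_\pm a)\in U_\pm\,\kappa(j_\pm a)\qquad\text{for all }a\in\Gamma_\pm.
\end{equation}
The reduction $\cP_\pm$ extends if and only if $\rho(\Gamma)\subset H_\pm$. So the system is trivial if and only if $\rho(\Gamma)\subset K$. Define
\[
\Delta=\{(a_-,a_+)\in\Gamma_-\times\Gamma_+\mid i_-a_-=i_+a_+\}.
\]

\begin{lemma}\label{lem:moves}
Each of the following moves is achieved by passing to an equivalent connected block $B'$, whose diagram receives a morphism from that of $B$.
\begin{enumerate}
\item[(M1)] Given $\gamma\in\Gamma$, make its image lie in $i_-(\Gamma'_-)\,i_+(\Gamma'_+)$.
\item[(M2)] Given $\lambda\in\Lambda$, add a free generator $t$ to each of $\Gamma,\Gamma_\pm$, with $i_\pm t=t$ and $j_\pm t=\lambda$.
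\item[(M3)] Given $(a_-,a_+)\in\Delta$, impose the relation $j_-a_-=j_+a_+$ on $\Lambda$.
\item[(M4)] Given $(a_-,a_+)\in\Delta$ with $j_-a_-=1$ or $j_+a_+=1$, kill $a_\pm$ in $\Gamma_\pm$, and kill their images in $\Gamma$ and $\Lambda$.
\end{enumerate}
In {\rm(M2)--(M4)} there are no other changes. In all cases $\Gamma'$ is generated by the image of $\Gamma$ together with $i_-(\Gamma'_-)$, and likewise with $i_+(\Gamma'_+)$.
\end{lemma}

\begin{proof}
(M1) Drill an arc which has its ends near the base segment and represents $\gamma$. This creates a spherical component of $\Sigma$. Join it to the old component by attaching along an arc. The image of $\gamma$ is represented by a path in $B'_-$, a vertical segment, and a path in $B'_+$. Since $\Sigma'$ is connected, the segment slides through vertical segments to the base segment. This gives the factorization.

(M2) Attach along an arc which has its ends near the base segment and represents $\lambda$.

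(M3) Represent $a_\pm$ by properly embedded arcs in $B_\pm$ which join two vertical segments near the base segment. The resulting square is null-homotopic in $B$. Since $m\ge5$ it bounds an embedded disc $D^1\times I$, which we drill.

(M4) First apply (M3). A parallel of $D^1$, closed up near the base segment, is an embedded loop in the new $\Sigma$ which represents $a_\pm$ in $\Gamma_\pm$. It is null-homotopic in the new exterior, so it bounds an embedded disc there. Attach along this disc.

The last assertion holds because drilling preserves $\Gamma$, while attaching adds the same cell to $B$ and to $B_\pm$.
\end{proof}

\subsection{Correcting the fundamental groups}

\begin{proposition}\label{prop:onto}
A connected block for an unramified set is equivalent to a connected block for which $i_-$ and $i_+$ are onto.
\end{proposition}

\begin{proof}
All groups involved are countable, and the data for a move map to data for the same move in every later diagram. By a diagonal enumeration we find blocks $B=B^0,B^1,\dots$, each obtained from its predecessor by a move, such that every move available at some stage is carried out at a later stage.

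Denote the direct limit of the diagrams by bars. Each element and each equation in the limit occurs at a finite stage. Hence $\bar\Gamma=i_-(\bar\Gamma_-)\,i_+(\bar\Gamma_+)$ by (M1). By (M3), $j_-a_-=j_+a_+$ on $\bar\Delta$. The resulting homomorphism $\bar\Delta\to\bar\Lambda$ is onto by (M2) and injective by (M4).

If $i_-a=1$, then $(a,1)$ lies in the kernel of this isomorphism, so $a=1$. The same holds for $i_+$. We may thus regard $H_\pm=\bar\Gamma_\pm$ as subgroups of $G=\bar\Gamma$. Their intersection is $K=\bar\Delta\cong\bar\Lambda$, and $j_\pm$ are retractions $H_\pm\to K$. Put $U_\pm=\ker j_\pm$. Then $G=H_-H_+=H_-U_+$ and $H_-\cap U_+=K\cap U_+=1$. So $G$ is triangular.

The canonical maps $\rho:\Gamma^0\to G$ and $\kappa:\Lambda^0\to K$ satisfy \eqref{eq:hol}. Since the set is unramified, $\rho(\Gamma^0)\subset H_-\cap H_+$. The group $\Gamma^0$ is finitely generated, so for some $n$ its image in $\Gamma^n$ lies in both $i_-(\Gamma^n_-)$ and $i_+(\Gamma^n_+)$. By the last assertion of Lemma~\ref{lem:moves}, $B^n$ is the required block.
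\end{proof}

\begin{proposition}\label{prop:iso}
Let $M$ be the interior of a compact manifold. A connected block for which $i_\pm$ are onto is equivalent to a connected block for which the maps $\Gamma_\pm\to\Gamma\to\pi$ are isomorphisms.
\end{proposition}

\begin{proof}
All groups are finitely presented, so $\ker i_-$ is normally generated by finitely many elements $a$. Applying (M4) to the pairs $(a,1)$ makes $i_-$ an isomorphism without changing $\Gamma$ or $\Gamma_+$. Do the same for $i_+$, and identify $\Gamma_\pm=\Gamma$. The moves (M2)--(M4) preserve this identification.

Applying (M3) to generators of $\Gamma$ gives $j_-=j_+=:j$. Since $\Gamma_-$ and $\Gamma_+$ generate $\pi_1(\partial B)$, van Kampen's theorem shows that $\Lambda=\pi$, and that $j$ is induced by $B\subset M$. Finitely many moves (M2) make $j$ onto. Finitely many moves (M4) then make it injective.
\end{proof}

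\section{Realization and the Morse-Conley relations}

With the fundamental groups corrected, handle theory applies.

\subsection{Complexes and handles}
For a based free module $A$ let $T_k(A)$ be the complex $A\xrightarrow{1}A$ in degrees $k+1,k$. Sums of such complexes are called \emph{trivial}. An isomorphism of based modules is \emph{elementary} if it is a product of elementary matrices and diagonal matrices with entries in $\pm\pi$. The following lemma is well known, cf.~\cite{Sh}.

\begin{lemma}\label{lem:alg}
Let $f:C_*\to D_*$ be a simple homotopy equivalence of finite based free complexes in degrees $a,\dots,b$, with $a<b$. After adding trivial complexes in these degrees to both sides, there is a chain isomorphism which is elementary in each degree.
\end{lemma}

\begin{proof}
Suppose that $f$ is an elementary isomorphism in degrees below $k$, where $a\le k<b$. Since $f$ is a homology isomorphism, $D_k=f(C_k)+\partial D_{k+1}$. Choose $g:D_k\to C_k$ and $h:D_k\to D_{k+1}$ with $fg+\partial h=1$. Replace $f$ by the chain map $C_*\oplus T_k(D_k)\to D_*\oplus T_k(C_k)$ given by
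\begin{align*}
(x,y)&\mapsto(y+f(x-gy),\ x-gy)&&\text{in degree }k,\\
(x,y)&\mapsto(fx+hy,\ \partial x-gy)&&\text{in degree }k+1,
\end{align*}
and by $f$ elsewhere. Its component $C_*\to D_*$ is $f$, so it is a simple equivalence, and it is elementary in degree $k$. By induction $f$ becomes elementary in all degrees below $b$. Then $f_b$ is an isomorphism by the five lemma, and is zero in $\Wh(\pi)$. It becomes elementary after adding $T_{b-1}((\mZ\pi)^n)$ to both sides for large $n$.
\end{proof}

We use the following results. Let $W$ be a compact connected cobordism of dimension $m\ge5$, a product along its vertical boundary, whose two ends are connected and have the same fundamental group as $W$ under inclusion.
\begin{enumerate}
\item[(H1)] $W$ has a handle decomposition with indices in $2,\dots,m-2$. The addition of trivial complexes in these degrees, and elementary changes of basis, are realized by changes of the decomposition and of the oriented lifts, cf.~\cite{Ke,Wa}.
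\item[(H2)] Suppose that the handle complex is acyclic with zero torsion. If $m\ge6$, then $W$ is a product, relative to its vertical boundary \cite{Ke}. If $m=5$, this holds after taking the connected sum along a vertical arc with $(\#^n\,\mS^2\times\mS^2)\times I$, for some $n$ \cite{Qu}, cf.~\cite{La}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to prove sufficiency. Since $D_0=D_m=0$, Lemma~\ref{lem:conn} and Proposition~\ref{prop:onto} give a connected block $B$ with $i_\pm$ onto.

The group $\pi$ is the direct limit of the groups $\pi_1(M')$, where $M'\supset B$ runs over the interiors of compact connected $m$-dimensional submanifolds. The complex $D_*$ and its simple equivalence with the complex of $B$ are specified by finitely many matrices subject to finitely many equations. They are therefore induced from some $\pi_1(M')$, and we may replace $M$ by $M'$. By Proposition~\ref{prop:iso} we may now assume that $\Gamma_\pm=\Gamma=\pi$. By (H1) and Lemma~\ref{lem:alg}, $B$ has a handle decomposition, ordered by index and with indices in $2,\dots,m-2$, whose based complex is the sum of $D_*$ and a trivial complex.

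Every level $V$ of this decomposition is connected with fundamental group $\pi$. Indeed, let $W_-$ and $W_+$ be the parts below and above $V$. The maps $\pi_1(B_\pm)\to\pi_1(W_\pm)$ are onto because of the indices, and injective because $\Gamma_\pm=\pi$. Either all handles above $V$ have index at least $3$, or all handles below $V$ have index $2$ and hence dual index $m-2\ge3$. So one of $W_\pm$ is obtained from $V$ by attaching cells of dimension at least $3$.

Consider a summand $T_k(\mZ\pi)$ of the trivial complex. Attach its $k$-handle last among the $k$-handles, and its $(k+1)$-handle first among the $(k+1)$-handles. These two handles form a cobordism between two levels, to which (H2) applies. If $m\ge6$ we replace it by a product, which divides the handle complex by this summand.

If $m=5$ we first have to stabilize, and this can be done inside $M$. Since $\#^n\,\mS^2\times\mS^2$ is a hypersurface in $\mR^5$, the manifold $F=(\Sigma\times I)\,\#\,(\#^n\,\mS^2\times\mS^2)$ embeds in $E$ as a two-sided hypersurface which meets $B$ in $\Sigma\times\{\frac12\}$. The extension $B\cup(F\times I)$ has the same handles, fundamental groups and complex. In it the cobordism between any two levels has undergone the connected sum in (H2), so the two handles can be removed.

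Repeating this for all summands leaves a decomposition with complex $D_*$, and hence a Morse model.
\end{proof}

This also proves Theorem~\ref{thm:A} for $m\ge5$.

\subsection{The Morse-Conley relations}
\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
For a Morse model, $q_k$ is the rank of $\partial_{k+1}$, which is at least $r_k$. Conversely, let $D_*$ be the free complex with homology $\HI_*(S,\phi)$ and $\operatorname{rank}\partial_{k+1}=r_k$. By Lemma~\ref{lem:conn}, Proposition~\ref{prop:onto}, Proposition~\ref{prop:iso} applied in some $M'$, and (H1), this is the homology of a free complex in degrees $2,\dots,m-2$. Hence $D_*$ lies in these degrees. It represents $\cC(S,\phi)$ because $\Wh(1)=0$, so Theorem~\ref{thm:B} gives a model with $q_k=r_k$. To increase $q_k$ by one, add a disjoint product block containing a cancelling pair of critical points of indices $k$ and $k+1$.
\end{proof}

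\section{Low dimensions}

Condition (a) implies that $H_*(B,B_-;\mZ)=0$. For $m\le2$ every component of $B$ is then a product, namely an interval, a square or an annulus, and $S$ is removable. For $m=3$ general position is not available. Instead we simplify the block as far as possible, and construct a non-trivial system on what remains.

\subsection{An embedding lemma}
We use the basic theory of graphs of groups \cite{Se}.

\begin{lemma}\label{lem:embed}
Let $\Lambda\subset\Gamma_\pm\subset\Gamma$ be groups, with retractions $r_\pm:\Gamma_\pm\to\Lambda$. Assume that no non-trivial element of $\ker r_\pm$ is conjugate in $\Gamma$ to an element of $\Gamma_\mp$. Then $\Gamma$ is a subgroup of a triangular group with $\Lambda\subset K$ and $\ker r_\pm\subset U_\pm$.
\end{lemma}

\begin{proof}
Using HNN extensions, choose $K\supset\Lambda$ such that every isomorphism between subgroups of $\Lambda$ is given by conjugation in $K$. Let $\cA$ be the set of subgroups of $\Gamma_-$ which are conjugate in $\Gamma$ into $\Gamma_+$. By hypothesis $r_-$ is injective on each $A\in\cA$. Fix an infinite cardinal $\aleph\ge|\Gamma|,|K|,|\cA|$, and put
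\[
H=\bigl\langle\,\Gamma_-*_\Lambda K,\ t_{A,\nu}\ \big|\ a\,t_{A,\nu}=t_{A,\nu}\,r_-(a)\text{ for }a\in A\,\bigr\rangle,
\]
where $A\in\cA$ and $\nu<\aleph$. This is the fundamental group of a graph of groups with vertex groups $\Gamma_-$ and $K$, and edge groups in $\cA$. Let $U_-$ be the kernel of the retraction $H\to K$ which extends $r_-$ and kills all $t_{A,\nu}$.

We compare two sets with commuting left $\Gamma_-$- and right $K$-actions. Write $O_A=\Gamma_-\times_AK$, where $A\in\cA$ acts on $K$ through $r_-$. The first set is $H$. Every orbit contains some $u\in U_-$, and is then isomorphic to $O_A$ with $A=\Gamma_-\cap uKu^{-1}$. This group fixes an edge at the vertex $\Gamma_-$ of the Bass-Serre tree, so it belongs to $\cA$. The elements $t_{A,\nu}$ lie in distinct orbits, of type $O_A$.

The second set is
\[
\Omega=(\Gamma\times_{\Gamma_+}K)\ \sqcup\ \coprod_{A,\nu}(\Gamma\times_AK),
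\]
where $\Gamma_+$ acts on $K$ through $r_+$. The stabilizer of $[g,1]$ in the first term is the graph of $a\mapsto r_+(g^{-1}ag)$ on $A'=\Gamma_-\cap g\Gamma_+g^{-1}$. In the other terms it is the graph of $a\mapsto r_-(g^{-1}ag)$ on $A'=\Gamma_-\cap gAg^{-1}$. In both cases $A'\in\cA$, and the map is injective by hypothesis. It therefore differs from $r_-|_{A'}$ by conjugation in $K$, and the orbit is isomorphic to $O_{A'}$.

Thus $H$ and $\Omega$ both consist of orbits $O_A$, and each type occurs exactly $\aleph$ times. The hypothesis also gives $\Gamma_-\cap\Gamma_+=\Lambda$, so $[1,1]\in\Gamma\times_{\Gamma_+}K$ has the same stabilizer as $1\in H$. We identify $\Omega$ with $H$, equivariantly, so that these points correspond.

Let $G$ be the group of permutations of $H$ which commute with the right $K$-action, and let $U_+$ be the stabilizer of $1$. Left multiplication embeds $H=U_-K$ in $G$ as a simply transitive subgroup, so $U_-\times K\times U_+\to G$ is bijective. The group $U_+$ is the pointwise stabilizer of the subset $K$, and so $K$ normalizes it. Hence $G$ is triangular. The group $\Gamma$ acts on $\Omega$, faithfully because $\{1\}\in\cA$. Its subgroup $\Gamma_-$ acts by left multiplication, and $\ker r_+$ fixes $1$. This is the required embedding.
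\end{proof}

\subsection{Three-dimensional blocks}
Besides the loop theorem and the Poincar\'e conjecture \cite{MT}, we use the homotopy annulus theorem \cite{JS}, \cite[Ch.~VIII]{Ja}, in the following form. Let $W$ be a compact orientable irreducible $3$-manifold and $R\subset\partial W$ a compact incompressible surface. A $\pi_1$-injective map $(\mS^1\times I,\mS^1\times\partial I)\to(W,R)$ which cannot be deformed into $R$ deforms, as a map of pairs, into a connected submanifold $\Theta$ with incompressible frontier and with $\Theta\cap\partial W\subset\Int R$. Either $\Theta$ is an $I$-bundle and $\Theta\cap R$ is its $\partial I$-bundle, or $\Theta$ is Seifert fibered and $\Theta\cap R$ is a union of fibers.

A loop in a surface is \emph{peripheral} if it is freely homotopic into the boundary.

\begin{proof}[Proof of Theorem~\ref{thm:A} for $m=3$]
Every block $B$ in the equivalence class has $H_*(B,B_\pm)=0$, by (a) and duality. For a component $W$ of $B$ the surfaces $W_\pm=W\cap B_\pm$ are therefore connected and diffeomorphic. By Stallings' theorem \cite{St}, a homology equivalence induces isomorphisms on all lower central quotients of $\pi_1$. Orientable surface groups are residually nilpotent, so $\pi_1(W_\pm)\to\pi_1(W)$ are injective.

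Choose $B$ to minimize the triple $(n_1,n_2,n_3)$ lexicographically. Here $n_1=\sum_W\max(0,-\chi(W_-))$; $n_2$ is the maximal number of disjoint, non-parallel, essential, non-peripheral simple closed curves in $B_-$, or equivalently in $B_+$; and $n_3$ is the total number of components of $\Sigma$ and $B$. Suppose that $B\ne\varnothing$. By minimality no component is a product.

\smallskip
\emph{Step 1: every annulus in $B_0$ is $\pi_1$-injective in $E$.} Otherwise its core bounds an embedded disc in $E$, and we extend $B$ by $D^2\times I$. This lowers $n_1$, or it preserves $n_1,n_2$ and lowers $n_3$. In particular no $W_-$ is a disc.

\smallskip
\emph{Step 2: every $W$ is irreducible, and $W_-$ is not a sphere.} Take $G=U_-=\pi_1(W/W_+)$ and $K=U_+=1$. The canonical $G$-covering of $W$ has a section over $\partial_+W$, which extends by (c). Hence $\pi_1(W/W_+)=1$. If $W_\pm$ were spheres, $W$ would be simply connected and thus a product. So either $H_2(W)=0$, or $H^2(W)$ is generated by cup products of classes of degree one. Every embedded sphere is therefore null-homologous, and bounds a compact submanifold. The fundamental group of this submanifold is a quotient of $\pi_1(W/W_+)$, so it is a ball.

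\smallskip
\emph{Step 3: an essential loop in $W_\pm$ which is freely homotopic in $W$ into $W_\mp$ is peripheral.} Suppose not, and apply the annulus theorem to the homotopy, with $R=W_-\cup W_+$. If $\Theta$ is an $I$-bundle, then it is a product $F\times I$ running from $W_-$ to $W_+$. If $\chi(F)<0$, removing it lowers $n_1$. In all other cases $\Theta$ is Seifert fibered. The loop is then a power of a fiber, or $W_\pm$ is a torus, and in both cases that fiber is essential and non-peripheral. It is joined to a fiber in $W_\mp$ by an embedded annulus. Removing a neighborhood of this annulus preserves $n_1$ and lowers $n_2$.

\smallskip
\emph{Step 4: no $W_-$ is closed.} Otherwise, by Step 3, Lemma~\ref{lem:embed} applies to $\pi_1(W_\pm)\subset\pi_1(W)$ with $\Lambda=1$. This gives a system on $W$ in which $\cQ$ is a product covering, and we use product coverings on the other components. Since $1\ne\pi_1(W_-)\subset U_-$, the reduction $\cP_+$ does not extend, contrary to (c). It follows that every $\partial W$ is connected, and hence so is $E$.

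\smallskip
In the universal cover of $W$, call the components over $W_\pm$ \emph{sheets} and those over $B_0$ \emph{strips}.

\smallskip
\emph{Step 5: two sheets are joined by at most one strip.} Suppose there are two strips. If $\chi(W_-)<0$, their stabilizers generate a non-abelian subgroup of $\pi_1(W_-)$ which preserves both sheets. Such a subgroup contains a non-peripheral element, contrary to Step 3. If $W_-$ is an annulus, the sheets and strips form an annulus covering the torus $\partial W$, which is thus compressible. Then $W$ is a solid torus. Since $H_1(W_-)\cong H_1(W)$ it is a product, which was excluded.

\smallskip
\emph{Step 6: verification of the hypothesis of Lemma~\ref{lem:embed}.} Glue $B$ to $E$ along $B_0$ only, and put
\[
\widehat B=B\cup_{B_0}E,\qquad \widehat B_\pm=\partial_\pm B\cup_{B_0}E.
\]
Let $\Gamma$, $\Gamma_\pm$, $\Lambda$ now denote the fundamental groups of $\widehat B$, $\widehat B_\pm$, $E$. The inclusions $\partial_\pm B\subset E$ define retractions $\widehat B_\pm\to E$, which induce $r_\pm:\Gamma_\pm\to\Lambda$.

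The annuli of $B_0$ are $\pi_1$-injective on both sides. So $\Gamma$ and $\Gamma_\pm$ act on Bass-Serre trees $\cT$ and $\cT_\pm$, whose edges are strips and whose vertices are of type $E$ or of type $W$. The maps $\cT_\pm\to\cT$ are locally injective, hence injective. As the vertex groups inject, it follows that $\Gamma_\pm\subset\Gamma$. At a vertex of type $W$, the edges of $\cT_\pm$ are the strips adjacent to one sheet over $W_\pm$.

Let $1\ne a\in\Gamma_-\cap g\Gamma_+g^{-1}$. If $a$ fixes no vertex, its axis lies in $\cT_-\cap g\cT_+$. At a vertex of type $W$ on the axis this contradicts Step 5. So $a$ fixes vertices $v\in\cT_-$ and $w\in g\cT_+$, and the segment between them. If $v$ has type $W$, then $a$ preserves a sheet over $W_-$ at $v$. It also preserves a sheet over $W_+$ at $v$, because either $v=w$ or $a$ fixes an edge at $v$. By Step 3, $a$ is peripheral in $W_-$, and so fixes an edge of $\cT_-$. In all cases $a$ fixes a vertex of type $E$ in $\cT_-$. It is thus conjugate in $\Gamma_-$ into $\Lambda$, and $r_-(a)\ne1$. The same argument applies with the signs exchanged.

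\smallskip
\emph{Step 7: conclusion.} Lemma~\ref{lem:embed} gives $\Gamma\subset G$. The associated $G$-covering of $\widehat B$ has reductions $\cP_\pm$ over $\widehat B_\pm$, and a $K$-reduction $\cQ=\cP_-\cap\cP_+$ over $E$. The covering $\cP_\pm/U_\pm$ has holonomy $r_\pm$, so it is the pull-back of $\cQ$ by the retraction. This defines $q_\pm$, and hence a system on $B$. By (c), $\cP_+$ extends over $\widehat B$. Therefore $\Gamma\subset H_+$ and $\ker r_-\subset U_-\cap H_+=1$. Thus $\Gamma_-=\Lambda$, and $\cT_-$ has just one vertex of type $E$. The universal cover of each $W_-$ then has a single boundary component. So $W_-$ is a disc, contrary to Step 1. We conclude that $B=\varnothing$.
\end{proof}

\section{Comparison with the Conley index}

We now prove Corollary~\ref{cor:stable} and construct the examples of Theorem~\ref{thm:C}.

\subsection{When the index suffices}
\begin{proof}[Proof of Corollary~\ref{cor:stable}]
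The products in (i) and (ii) have as Conley indices the suspension of $h(S)$ and $h(S)$ itself, so the conditions are necessary. For $m\le2$, sufficiency follows directly from Theorem~\ref{thm:A}. Let $m\ge3$. Every component of a block for $S$ meets $B_-$ and $B_+$, so handles of index $0$ and $m$ can be cancelled. In (i) and (ii) we may thus assume that $S$ is a Morse model with indices in $1,\dots,m-1$. In each case it remains to check (c).

(i) The product has indices in $2,\dots,m$ in dimension $m+2$, and Lemma~\ref{lem:index} applies.

(ii) Take a system $(\rho,\kappa)$ on a connected block $B$ in the class of the product. By Lemma~\ref{lem:index}, $\rho(\Gamma)\subset H_+$. Then \eqref{eq:hol} gives $\rho i_-=\kappa j_-$. Hence $\kappa$ and the composition of $\rho$ with $H_+\to K$ agree on $\Gamma_-$ and on $\Gamma_+$, and together define a homomorphism on $\pi_1(M\times\mR)=1$. So $\kappa$ is trivial, and $\rho$ factors through $\pi_1(B/B_-)=1$.

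(iii) Let $B^1$ be a block for the equilibrium. Choose the small block $B$ in the proof of Proposition~\ref{prop:equiv} inside a ball in $B^1$. By the proof of Proposition~\ref{prop:inv}, the covering $\cP$ of a system on $B$ extends to $B^1$, so it is a product over $B$. Since $H_*(B,B_\pm)=0$, each component of $B$ contains exactly one component of $\partial_\pm B$. Therefore $\cP_\pm$ extend.
\end{proof}

\subsection{Two saddles which do not cancel}
\begin{proof}[Proof of Theorem~\ref{thm:C}{\rm(i)}]
We start with $m=3$. Plumb two annuli, with oriented and co-oriented cores $\alpha$ and $\beta$, along five squares. In each square use coordinates $(u,v)$, in which $\alpha=\{v=0\}$ is co-oriented by $v$ and $\beta=\{u=0\}$ by $u$. At the crossings $1,2,3$ both curves run in the positive coordinate direction, and at $4,5$ both run in the negative direction. The cyclic order of the crossings is $1,2,3,4,5$ on $\beta$ and $1,3,2,5,4$ on $\alpha$. The result is an orientable surface $V$ with $\alpha\cdot\beta=3-2=1$.

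Let $B$ be $V\times I$ with $2$-handles attached along $\alpha\times\{0\}$ and $\beta\times\{1\}$, and let $B_0=\partial V\times I$. Relative to either end, $B$ consists of one $1$-handle and one $2$-handle, with incidence number $\pm1$. Hence $B/B_\pm\simeq\mS^1\cup_{\pm1}D^2$ are contractible. Moreover, $B$ is an orientable thickening of two discs which meet in five boundary points. This complex collapses to a graph, so $B$ is a handlebody and embeds in a ball.

Let $G$ be the symmetric group on $\{0,1,2,3\}$, with products composed from right to left. It is triangular, with $U_-$ the stabilizer of $0$, $K=1$, and $U_+$ generated by $c=(0123)$. We label the arcs of $\beta$ by elements of $U_-$, and those of $\alpha$ by elements of $U_+$. At a crossing let $x,x'$ be the labels of $\beta$ for $v<0$, $v>0$, and let $y',y$ be the labels of $\alpha$ for $u<0$, $u>0$:
\[
\begin{array}{c|ccccc}
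\text{crossing}&1&2&3&4&5\\ \hline
x&(132)&(23)&(12)&(123)&(132)\\
x'&(23)&(12)&(132)&(132)&(123)\\
y'&c&c&c^2&c&c^3\\
y&c^2&c&c&c^3&c
\end{array}
\]
The labels at the two ends of each arc agree, and $xy=y'x'$ in each column. So there is a principal $G$-covering $\cP$ of $V$ with a section $s$ over $V\setminus(\alpha\cup\beta)$, which jumps by right multiplication with the label when an arc is crossed positively. The holonomies along parallels of $\alpha$ and $\beta$ are
\[
(132)(12)(23)(132)^{-1}(123)^{-1}=1\quad\text{and}\quad c^2\,c\,c\,c^{-3}c^{-1}=1.
\]
Therefore $\cP$ extends over $B$. The reductions $sU_-$ over $V\setminus\alpha$ and $sU_+$ over $V\setminus\beta$ extend over the surgery discs, and give reductions $\cP_\pm$ over $\partial_\pm B$. Since $K=1$, this is a $G$-system. It is non-trivial: $\cP_-$ does not extend across $\alpha$, because the labels of $\alpha$ are not in $U_-$.

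For $m>3$ use the block $B\times\mS^{m-3}\subset\mR^3\times\mS^{m-3}\subset\mR^m$. Its indices $(B/B_\pm)\wedge\mS^{m-3}_+$ are contractible, and the pulled back system is non-trivial.

In each dimension, the number $d$ of isomorphism classes of $G$-systems on this block is finite and at least $2$. A union of $n$ disjoint copies in a ball has contractible indices and, since $K=1$, exactly $d^n$ classes. By Proposition~\ref{prop:inv} these unions lie in distinct continuation classes.
\end{proof}

\subsection{Dimension four}
For a block $B$ let $B^{(3)}=B\cup_{B_+}\overline B\cup_{B_-}B$, where $\overline B$ is $B$ turned upside down. After rescaling the vertical boundary, $\partial B^{(3)}=\partial B$. Define the smooth manifold
\[
M_B=E\cup_{\partial B}B^{(3)}.
\]

\begin{lemma}\label{lem:triple}
The diffeomorphism type of $M_B$ is a continuation invariant. If $S$ is removable, then $M_B\cong M$.
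\end{lemma}

\begin{proof}
If $B'=B\cup(F\times I)$, then $B'^{(3)}=B^{(3)}\cup(F\times[0,3])$. Since $E'\cup(F\times[0,3])\cong E$, we have $M_{B'}\cong M_B$. Finally, $M_\varnothing=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}{\rm(ii)}]
Let $E$ be the complement of a tubular neighborhood of a regular fiber $T$, near a cusp fiber, in an elliptic K3 surface. It is simply connected. For a knot $J\subset\mS^3$ with exterior $Y_J$, form $Z_J=E\cup(\mS^1\times Y_J)$, gluing the longitude of $J$ to the meridian of $T$. Fintushel and Stern \cite{FS} proved that $Z_J$ is homeomorphic to the K3 surface, and that its Seiberg-Witten invariant is the Alexander polynomial $\Delta_J(t)$, with $t=\exp(2[T])$.

Let $J$ be the trefoil and $M=Z_J$. View $Y_J$ as the exterior of a knotted arc in $D^2\times I$, with the zero framing on the tube around the arc. It is a homology cobordism between two annuli. Then $B=\mS^1\times Y_J$ is a block in $M$ with $H_*(B,B_-)=0$, so (a) and (b) hold.

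In any system on $B$ the covering $\cQ$ is a product, since $\pi_1(E)=1$. Hence $\cP$ has trivial holonomy along $B_0$. Loops in $B_0$ normally generate $\pi_1(B)$, so $\cP$ is a product as well. As $\partial_\pm B$ are connected, $\cP_\pm$ extend. Thus (c) holds.

Stacking the three knotted arcs shows that $M_B=Z_{J\#\bar J\#J}$, where $\bar J$ is the mirror image of $J$. The Seiberg-Witten invariants of $M$ and $M_B$ are $t-1+t^{-1}$ and $(t-1+t^{-1})^3$, with three and seven basic classes respectively. A diffeomorphism would preserve the orientation, because the signature is non-zero. Hence $M_B\not\cong M$. By Lemma~\ref{lem:triple}, the invariant set of a field adapted to $B$ is not removable.
\end{proof}

\begin{remark}
Condition (b) cannot be dropped either. An $h$-cobordism with non-zero torsion, placed in the manifold obtained by adding open collars, is a block which satisfies (a) and (c) but not (b).
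\end{remark}

\end{document}
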